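\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Wave equation with cubic dissipation in the plane: optimal decay of energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider small solutions of two-dimensional wave equations with a dissipative cubic term, the model being $u_{tt}-\Delta u+u_t^3=0$. For the model, the energy was known to be $O((\log t)^{-1/2+\delta})$, and the optimal rate was an open question. We show that the energy is $O(1/(\sqrt{\log t}\,\log_2t\cdots\log_kt))$ for every $k$, where $\log_k$ is the $k$-fold logarithm. For any nonzero initial shape and any sufficiently small amplitude, none of these factors can be raised to a higher power. When the dissipation vanishes in some directions, we find the exact power of $\log t$ for generic data.
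\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the rate at which energy is lost in the planar wave equation with a cubic term
\begin{equation}\label{main}
u_{tt}-\Delta u=F(\pa u),\qquad t>0,\ x\in\R^2,
\end{equation}
with initial data
\begin{equation}\label{data}
u(0)=\eps f,\qquad u_t(0)=\eps g,
\end{equation}
where $\pa u=(u_t,\nabla u)$ and $\eps>0$ is small. The example to keep in mind is the frictional damping $F=-u_t^3$. A free wave in the plane has amplitude $t^{-1/2}$, so a cubic term acts on the slow time scale $\log t$. Its strength in the direction $\omega\in\Sph$ is measured by
$$a(\omega)=F(-1,\omega_1,\omega_2).$$
For $F=-u_t^3$ we have $a\equiv1$.

When $a>0$, the energy is known to be $O((\log t)^{-1/2+\delta})$ for every $\delta>0$, see \cite{KMuS,KMatsS}. Nishii, Sunagawa and Terashita \cite{NST} obtained logarithmic bounds when $a\ge0$ has zeros. At the end of Section 5 of that paper they pose the problem of specifying the optimal rates. Here we solve this problem for cubic $F$.

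{\it Notations:}
\begin{itemize}
\item $E(t)=\frac12\int_{\R^2}|\pa u(t,x)|^2dx$: energy.
\item $x=r\omega$: polar coordinates; $\omega+\theta$ is $\omega$ rotated by the angle $\theta$.
\item $\sigma=t-r$: distance behind the light cone; $\jb\sigma=(1+\sigma^2)^{1/2}$.
\item $\log_1t=\log t$, $\log_{k+1}t=\log(\log_kt)$: iterated logarithms.
\item $v$: solution of the free wave equation with data $(f,g)$.
\item $C,c$: positive constants independent of $\eps$ and of all variables.
\end{itemize}

\subsection{Main results}

If the dissipation acts in every direction, the decay rate is not a power of $\log t$: every iterated logarithm enters it. If the dissipation vanishes somewhere, the rate is set by the flattest zero of $a$.

\begin{assumption}\label{ass}
We assume
\begin{enumerate}
\item $F$ is a real homogeneous polynomial of degree three.
\item $a\ge0$ on $\Sph$, and $a\not\equiv0$.
\item $f,g\in C_0^\infty(\R^2)$ are real, supported in $|x|\le R$, and not both zero.
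\item $0<\eps\le\eps_0$, where $\eps_0$ is sufficiently small and depends only on $F,f,g$.
\end{enumerate}
\end{assumption}

\begin{remark}
The inequality $a\ge0$ is Agemi's condition. It gives a unique global smooth solution, see Theorem \ref{KMuS}. If $a\equiv0$, the energy of a nonzero small solution does not tend to zero, see \cite{NST}.
\end{remark}

\begin{theorem}[Decay of energy]\label{thm_decay}
Let Assumption \ref{ass} hold with $a>0$ on $\Sph$. For every $k\ge2$ there are $C_k,t_k$ such that
$$E(t)\le\frac{C_k}{\sqrt{\log t}\;\log_2t\,\log_3t\cdots\log_kt},\qquad t\ge t_k.$$
\end{theorem}

\begin{theorem}[Optimality]\label{thm_opt}
Under Assumption \ref{ass},
\begin{equation}\label{diverge}
\int_3^\infty\frac{E(t)}{t\sqrt{\log t}}\,dt=\infty.
\end{equation}
Consequently, for every $k\ge2$ and $\delta>0$,
$$\limsup_{t\to\infty}E(t)\sqrt{\log t}\;\log_2t\cdots\log_{k-1}t\,(\log_kt)^{1+\delta}=\infty.$$
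\end{theorem}

For the degenerate case, call a direction $\omega$ {\it radiating} if the Radon transform
\begin{equation}\label{psi}
\psi(p,\omega)=\int_{y\cdot\omega=p}(g-\omega\cdot\nabla f)(y)\,dl(y)
\end{equation}
does not vanish for all $p$. All but finitely many directions are radiating (Proposition \ref{radiation}). Since $a$ is a nonnegative trigonometric polynomial, it has finitely many zeros, each of even order.

\begin{theorem}[Degenerate dissipation]\label{thm_deg}
Let Assumption \ref{ass} hold. Suppose that $a$ has zeros, and let $2\nu$ be their largest order. Then for large $t$
$$E(t)\le C(\log t)^{-1/(2\nu)}.$$
If some zero of order $2\nu$ is a radiating direction, then also
$$E(t)\ge c\,\eps^2(\log t)^{-1/(2\nu)}.$$
\end{theorem}

\begin{remark}
The upper bound in \cite{NST} has the exponent $-1/(2\nu)+\delta$. The lower bound in Theorem \ref{thm_deg}, and its upper bound for $\nu\ge2$, follow rather directly from \cite{KMuS}. The case $\nu=1$ and Theorems \ref{thm_decay} and \ref{thm_opt} need the new estimates below.

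The lower bound in Theorem \ref{thm_opt} holds in the mean and along a sequence of times; we do not claim it at every time. We also do not treat large data, or the quadratic null forms and higher order terms admitted in \cite{NST}.
\end{remark}

\subsection{Background}

For the damping $|u_t|^{p-1}u_t$ in $\R^n$, Mochizuki and Motai \cite{MM} proved that the energy decays if $1<p\le1+2/n$, and that some small solutions keep part of their energy if $p>1+2/(n-1)$. Todorova and Yordanov \cite{TY} obtained a polynomial rate for $n\ge3$ and $1<p\le(n+2)/(n+1)$. Cubic damping in the plane sits at the endpoint $p=1+2/(n-1)$.

The cubic power is also critical for the global existence of small solutions of (\ref{main}). Godin \cite{God} proved global existence when $a\equiv0$. Agemi conjectured that $a\ge0$ is enough, and Hoshiga \cite{Hos} and Kubo \cite{Kub} confirmed this. Katayama, Murotani and Sunagawa \cite{KMuS} then showed that along each outgoing ray the solution follows an ordinary differential equation, and deduced the decay of energy. Their result was extended to systems in \cite{KMatsS} and to degenerate dissipation in \cite{NST}. For weakly dissipative Schr\"odinger equations, matching upper and lower bounds were found in \cite{LNSS}.

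The differential equation along rays does not determine the rate by itself. One must also know how its initial value $W_0(\sigma,\omega)$ behaves far behind the front. A free wave has a tail of size at most $\sigma^{-3/2}$, which would give $E(t)=O((\log t)^{-2/3})$. Theorem \ref{thm_opt} shows that this prediction is false. The reason is that the damping force, which is concentrated near the light cone, emits a wave into the interior. That sources on the cone create slowly decaying interior fields is known in three dimensions from the work of Lindblad \cite{Lin17} and of Lindblad and Schlue \cite{LS}. In our problem this field is damped in turn, and so emits again, without end.

The tail is thus a memory of the earlier dissipation, and we handle it by a scheme from viscoelasticity. In their study of the Moore-Gibson-Thompson equation with memory, Lasiecka and Wang \cite{LW15} (see also \cite{LW14}) bound the energy by the solution of an ordinary differential equation, following \cite{LT93}. Their first bound is not optimal. They insert it into the memory integral, obtain a better bound, and repeat. We borrow this iteration. In \cite{LW15} it reaches the optimal rate in finitely many rounds. Here each round gains one more logarithm, and a balance law shows that nothing further can be gained on this scale.

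We first recall what is known about the asymptotic profile. The proofs are in Section 2, and two auxiliary facts are in the Appendix.

\subsection{Results on the asymptotic profile}

The following two theorems hold with any exponent $\kappa\in(0,1/10)$. We fix
$$\kappa=1/100.$$
Our variable $\sigma=t-r$ has the sign opposite to that in the papers quoted.

\begin{theorem}[Katayama, Murotani and Sunagawa 2012, {\cite[Theorem 2.1]{KMuS}}]\label{KMuS}
Under Assumption \ref{ass}, problem (\ref{main})--(\ref{data}) has a unique global smooth solution. There is a function $W_0$ on $\R\times\Sph$ with
\begin{equation}\label{W0}
|W_0(\sigma,\omega)|\le C\eps\jb\sigma^{\kappa-1}
\end{equation}
such that, for $t\ge1$,
\begin{equation}\label{asym}
\big|\pa u(t,r\omega)-t^{-1/2}W(\log t,t-r,\omega)\,(-1,\omega)\big|\le C\eps t^{4\kappa-3/2},
\end{equation}
where
\begin{equation}\label{W}
W(s,\sigma,\omega)=\frac{W_0(\sigma,\omega)}{\sqrt{1+a(\omega)|W_0(\sigma,\omega)|^2s}}.
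\end{equation}
\end{theorem}

\begin{theorem}[Katayama, Matsumura and Sunagawa 2015, \cite{KMatsS}; see {\cite[Section 6]{NST}}]\label{KMatsS}
Let $\Gamma$ denote the translations, the rotation, the boosts and the scaling field. Under Assumption \ref{ass},
\begin{equation}\label{apriori}
|\pa u|\le C\eps\jb{t+r}^{-1/2}\jb{t-r}^{\kappa-1},\qquad
\sum_{|\alpha|\le2}|\Gamma^\alpha u|\le C\eps\jb{t+r}^{\kappa-1/2}.
\end{equation}
\end{theorem}

\begin{remark}
The standard inequality $\jb{t-r}|\pa\varphi|\le C\sum_{|\alpha|\le1}|\Gamma^\alpha\varphi|$ (see \cite[Section 3]{KMuS}), applied twice, gives
\begin{equation}\label{second}
|\pa^2u|\le C\eps\jb{t+r}^{\kappa-1/2}\jb{t-r}^{-2}.
\end{equation}
\end{remark}

\begin{remark}
Put $Q=-t^{1/2}u_t(t,(t-\sigma)\omega)$. Solving (\ref{W}) for $W_0$ and using (\ref{asym}), we see that $W_0$ is the locally uniform limit of $Q(1-aQ^2\log t)^{-1/2}$ as $t\to\infty$. Hence $W_0$ is real and continuous, and it vanishes for $\sigma\le-R$. For $s>0$, formula (\ref{W}) gives
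\begin{equation}\label{elem}
\pa_sW=-\tfrac12aW^3,\quad |W|\le|W_0|,\quad aW^2\le\frac1s,\quad |W-W_0|\le\tfrac12as|W_0|^3 .
\end{equation}
Also $|W|$ is an increasing function of $|W_0|$. We set $W=W_0$ for $s\le0$.
\end{remark}

\section{Proofs}

The argument has four parts. In {\it the first subsection} we express the solution behind the front as a memory integral of the damping force. In {\it the second} we differentiate this formula and obtain a first bound on the tail of $W_0$. In {\it the third} we iterate the bound, which proves Theorem \ref{thm_decay}, and we prove Theorem \ref{thm_deg}. In {\it the fourth} we integrate the same formula over the directions and prove Theorem \ref{thm_opt}.

Throughout, $j\ge j_0:=\log(100+4R)$ and $\Sigma=e^j$. Double integrals are taken with respect to $d\sigma\,d\omega$.

\subsection{Memory formula}\

{\bf Step} I. {\it Reduce the energy to the profile.} Let
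$$I(s)=\iint W(s,\sigma,\omega)^2.$$

\begin{lemma}\label{energy}
For $t\ge1$, $|E(t)-I(\log t)|\le C\eps^2t^{-1/4}$.
\end{lemma}

\begin{proof}
Both terms on the left of (\ref{asym}) vanish for $r>t+R$. So their difference has norm at most $C\eps t^{4\kappa-1/2}$ in $L^2(\R^2)$. The energy of the second term is $\iint_{\sigma<t}(1-\sigma/t)W^2$. By (\ref{W0}), this is at most $C\eps^2$ and differs from $I(\log t)$ by at most $C\eps^2t^{2\kappa-1}$.
\end{proof}

{\bf Step} II. {\it Decompose the source into cones.} For $r,\xi>0$ and $|\theta|\le\pi$ put
$$D=\frac{2\xi}r+4\sin^2\frac\theta2,\qquad s_*=\log\frac{\xi(2+\xi/r)}{D}.$$
For a bounded function $h(s,\omega)$ define the average
$$\widetilde h(s,\omega)=\frac1\pi\int_0^1h(s+\log z,\omega)\frac{dz}{\sqrt{z(1-z)}}$$
and the operator, which depends on $r$,
$$K[h](\xi,\omega)=\frac12\int_{-\pi}^\pi D^{-1/2}\,\widetilde h(s_*,\omega+\theta)\,d\theta .$$
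Since $D$ is comparable to $\xi/r+\theta^2$,
\begin{equation}\label{kernels}
\int_{-\pi}^\pi D^{-1/2}d\theta\le C\log\Big(2+\frac r\xi\Big),\qquad\int_{-\pi}^\pi\frac\xi r\,D^{-3/2}d\theta\le C .
\end{equation}
Moreover $e^{s_*}\ge\xi/2$, and
$$\xi\,\pa_\xi s_*=1+\frac{\xi/r}{2+\xi/r}-\frac{2\xi/r}D\in[0,2].$$
So if $h$ is Lipschitz in $s$,
\begin{equation}\label{Kderiv}
\xi\,|\pa_\xi K[h]|\le\int_{-\pi}^\pi\Big(\frac\xi rD^{-3/2}|\widetilde h|+D^{-1/2}|\widetilde{\pa_sh}|\Big)(s_*,\omega+\theta)\,d\theta .
\end{equation}

The source on the cone $t-r=\sigma$ is described by
$$h_\sigma(s,\omega)=e^{3s/2}F(\pa u)(e^s+\sigma,e^s\omega),$$
which we set equal to zero when $e^s+\sigma\le0$.

\begin{lemma}\label{duhamel}
For $r,\xi>0$,
$$r^{1/2}(u-\eps v)(r+\xi,r\omega)=\int_{-R}^\xi K[h_\sigma](\xi-\sigma,\omega)\,d\sigma .$$
\end{lemma}

\begin{proof}
At the point $(t,x)=(r+\xi,r\omega)$, Duhamel's formula reads
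$$u-\eps v=\frac1{2\pi}\int_{\{0<t'<t-|x-y|\}}\frac{F(\pa u)(t',y)}{\sqrt{(t-t')^2-|x-y|^2}}\,dy\,dt'.$$
Write $|y|=\rho$ and $t'=\rho+\sigma$, and let $\theta$ be the angle from $x$ to $y$. Then $dy\,dt'=\rho\,d\rho\,d\theta\,d\sigma$, and only $-R<\sigma<\xi$ contributes. With $D$ and $s_*$ evaluated at $\xi-\sigma$,
$$(t-t')^2-|x-y|^2=(\xi-\sigma)(2r+\xi-\sigma)-\rho\,rD=rD\,(e^{s_*}-\rho).$$
The condition $t'<t-|x-y|$ becomes $\rho<e^{s_*}$. The substitution $\rho=ze^{s_*}$ gives the claim.
\end{proof}

{\bf Step} III. {\it Replace the source by its profile.} The total damping force along the direction $\omega$ at slow time $s$ is
$$m(s,\omega)=a(\omega)\int_\R W(s,\sigma,\omega)^3\,d\sigma .$$

\begin{lemma}[Memory formula]\label{memory}
Let $r=\Sigma^2$ and $\Sigma\le\xi\le2\Sigma$. Then
$$\big|r^{1/2}u(r+\xi,r\omega)-K[m](\xi,\omega)\big|\le C\eps\Sigma^{-1/3}.$$
\end{lemma}

\begin{proof}
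Put $k_\sigma(s,\omega)=a(\omega)W(s,\sigma,\omega)^3$, so that $m=\int k_\sigma\,d\sigma$. By (\ref{W0}) and (\ref{apriori}),
\begin{equation}\label{hk}
|h_\sigma|+|k_\sigma|+|\pa_sk_\sigma|\le C\eps^3\jb\sigma^{3\kappa-3}.
\end{equation}
We claim that
\begin{equation}\label{hkdiff}
|h_\sigma-k_\sigma|(s,\omega)\le C\eps^3\jb\sigma^{2\kappa-2}e^{-2s/5}.
\end{equation}
Let $\rho=e^s$. If $\rho\le2\jb\sigma$, the claim follows from (\ref{hk}). If $\rho\ge2\jb\sigma$, then $t=\rho+\sigma$ satisfies $t\ge1$ and
$$|(\rho/t)^{1/2}-1|+|\log t-s|\le C|\sigma|/\rho.$$
Since $|W|+|\pa_sW|\le C\eps\jb\sigma^{\kappa-1}$, estimate (\ref{asym}) gives
$$\rho^{1/2}\pa u(t,\rho\omega)=W(s,\sigma,\omega)(-1,\omega)+O(\eps\rho^{4\kappa-1}).$$
The two vectors compared here are both $O(\eps\jb\sigma^{\kappa-1})$, and $F$ is homogeneous of degree three. This proves (\ref{hkdiff}).

We now make five changes in the identity of Lemma \ref{duhamel}.
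\begin{enumerate}
\item Drop $\eps r^{1/2}v$. Since $\xi\ge4R$, Poisson's formula bounds it by $C\eps\Sigma^{-1/2}$.
\item Drop the range $\Sigma/2<\sigma<\xi$. By (\ref{kernels}) and (\ref{hk}), it contributes at most
$$C\eps^3\Sigma^{3\kappa-3}\int_0^{2\Sigma}\log(2+r/y)\,dy\le C\eps^3j\Sigma^{3\kappa-2}.$$
\item For $-R\le\sigma\le\Sigma/2$, replace $h_\sigma$ by $k_\sigma$. Here $\Sigma/2\le\xi-\sigma\le3\Sigma$, so $e^{s_*}\ge\Sigma/4$. The average $\widetilde{\ \cdot\ }$ of $e^{-2s/5}$ is a finite multiple of $e^{-2s/5}$, because $2/5<1/2$. By (\ref{kernels}) and (\ref{hkdiff}), the error is at most $C\eps^3j\Sigma^{-2/5}$.
\item Replace $K[k_\sigma](\xi-\sigma,\omega)$ by $K[k_\sigma](\xi,\omega)$. By (\ref{kernels}), (\ref{Kderiv}) and (\ref{hk}), the error is at most
$$C\eps^3j\Sigma^{-1}\int|\sigma|\jb\sigma^{3\kappa-3}d\sigma\le C\eps^3j\Sigma^{-1}.$$
\item Add $\int_{\Sigma/2}^\infty K[k_\sigma](\xi,\omega)\,d\sigma$, which is $O(\eps^3j\Sigma^{3\kappa-2})$.
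\end{enumerate}
What remains is $K[m](\xi,\omega)$, and each error is $O(\eps\Sigma^{-1/3})$.
\end{proof}

\subsection{Initial decay estimate}

We measure the damping force by
$$n(s,\omega)=a(\omega)\int_\R|W(s,\sigma,\omega)|^3d\sigma,\qquad N(s)=\sup_\omega n(s,\omega),$$
and the tail by
$$\Theta(j)=\sup\{\sigma|W_0(\sigma,\omega)|:\ \sigma\ge e^j,\ \omega\in\Sph\}.$$

{\bf Step 1: The force varies slowly.} The function $n$ is non-increasing in $s$. By (\ref{W0}) and (\ref{elem}),
\begin{equation}\label{slow}
|m|\le n\le C\eps^3a(\omega),\qquad|\pa_sm|\le C\eps^3,\qquad|\pa_sm|\le\frac{3n}{2s}\quad(s>0).
\end{equation}
Let $\xi\ge\Sigma$. Then $s_*+\log z\ge j/2$ whenever $z\ge2e^{-j/2}$. The remaining values of $z$ have weight at most $Ce^{-j/4}$ in the average. Hence
\begin{equation}\label{mtilde}
|\widetilde m(s_*,\omega)|+j\,|\widetilde{\pa_sm}(s_*,\omega)|\le Cn(j/2,\omega)+C\eps^3je^{-j/4}.
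\end{equation}

\begin{remark}
The factor $1/s$ in (\ref{slow}) comes from the explicit formula (\ref{W}). It cancels the logarithm in (\ref{kernels}), and it lets us differentiate the memory integral without differentiating $W_0$. This is why the iteration below loses no derivatives.
\end{remark}

{\bf Step 2: Bound the tail by the force.}

\begin{lemma}\label{tail}
For $j\ge j_0$ and $\omega\in\Sph$,
\begin{equation}\label{tail_local}
\Sigma|W_0(\Sigma,\omega)|\le C\sup_{|\theta|\le1/j}n(j/2,\omega+\theta)+C\frac{\log j}jN(j/2)+C\eps e^{-j/8}.
\end{equation}
In particular,
\begin{equation}\label{tail_sup}
\Theta(j)\le CN(j/2)+C\eps e^{-j/8}.
\end{equation}
\end{lemma}

\begin{proof}
Let $r=\Sigma^2$, $t=r+\Sigma$ and $\eta=\Sigma^{5/6}$. By (\ref{asym}) and the last inequality in (\ref{elem}),
$$|W_0(\Sigma,\omega)|\le Cr^{1/2}|u_t(t,r\omega)|+C\eps\Sigma^{8\kappa-2}.$$
By Taylor's formula and (\ref{second}),
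$$r^{1/2}|u_t(t,r\omega)|\le\frac{r^{1/2}}\eta\,|u(t+\eta,r\omega)-u(t,r\omega)|+C\eps\eta\,\Sigma^{2\kappa-2}.$$
Apply Lemma \ref{memory} with $\xi=\Sigma$ and with $\xi=\Sigma+\eta$. We obtain
$$\Sigma|W_0(\Sigma,\omega)|\le C\sup_{\Sigma\le\xi\le2\Sigma}\xi\,|\pa_\xi K[m](\xi,\omega)|+C\eps\Sigma^{2\kappa-1/6}.$$
The last term is at most $C\eps e^{-j/8}$. By (\ref{Kderiv}) and (\ref{mtilde}),
$$\xi\,|\pa_\xi K[m]|\le C\int_{-\pi}^\pi q(\theta)\big(n(j/2,\omega+\theta)+\eps^3je^{-j/4}\big)d\theta,$$
where $q=(\xi/r)D^{-3/2}+j^{-1}D^{-1/2}$. By (\ref{kernels}), $\int q\,d\theta\le C$. Since $D\ge c\theta^2$,
$$\int_{|\theta|>1/j}q\,d\theta\le Cj^2e^{-j}+C\frac{\log j}j\le C\frac{\log j}j.$$
This proves (\ref{tail_local}). Estimate (\ref{tail_sup}) follows because $N$ is non-increasing.
\end{proof}

{\bf Step 3: Initial estimate.}

\begin{lemma}\label{initial}
For $s>0$ and $j\ge j_0$,
$$|W_0(\sigma,\omega)|\le\frac{C\eps}{\jb\sigma},\qquad N(s)\le\frac{C\eps}s,\qquad\Theta(j)\le\frac{C\eps}j .$$
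\end{lemma}

\begin{proof}
We have $N\le C\eps^3$ by (\ref{slow}). So (\ref{tail_sup}) and (\ref{W0}) give the first bound.

Next, $|W_0|\le b/|\sigma|$ implies $W^2\le(\sigma^2/b^2+as)^{-1}$. When $a>0$,
\begin{equation}\label{integrals}
a\int_0^\infty\Big(\frac{\sigma^2}{b^2}+as\Big)^{-3/2}d\sigma=\frac bs,\qquad
\int_0^\infty\Big(\frac{\sigma^2}{b^2}+as\Big)^{-1}d\sigma=\frac{\pi b}{2\sqrt{as}} .
\end{equation}
When $a=0$ we have $n=0$. Taking $b=C\eps$ gives the second bound. A second application of (\ref{tail_sup}) gives the third.
\end{proof}

\subsection{Improving the decay rate}

If $a$ has no zeros, then at slow time $s$ the damping has already flattened the part of the profile near the front. The force then depends mainly on the distant tail, so a bound on $\Theta$ improves itself. Put
$$\ell_0(j)=j,\qquad\ell_k(j)=j\,\log j\,\log_2j\cdots\log_kj .$$

\begin{lemma}[Iteration]\label{iteration}
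Suppose that $a>0$ on $\Sph$. For every $k\ge0$ there is $C_k$ such that $\Theta(j)\le C_k/\ell_k(j)$ for large $j$.
\end{lemma}

\begin{proof}
Let $s$ be large. For $-R\le\sigma\le s^{1/4}$ we use $|W|\le Cs^{-1/2}$. For $\sigma\ge s^{1/4}$ we use (\ref{integrals}) with $b=\Theta(\frac14\log s)$. This gives
\begin{align}
N(s)&\le Cs^{-5/4}+s^{-1}\Theta(\tfrac14\log s),\label{Nback}\\
I(s)&\le Cs^{-3/4}+Cs^{-1/2}\Theta(\tfrac14\log s).\label{Iback}
\end{align}
The case $k=0$ of the lemma is contained in Lemma \ref{initial}. Suppose that the lemma holds for $k$. Since $s\,\ell_k(\log s)=\ell_{k+1}(s)$, estimate (\ref{Nback}) gives $N(s)\le C_k'/\ell_{k+1}(s)$ for large $s$. Then (\ref{tail_sup}) gives the lemma for $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_decay}]
By (\ref{Iback}) and Lemma \ref{iteration},
$$I(s)\le\frac{C_k}{\sqrt s\;\ell_{k-2}(\log s)}$$
for large $s$. For $s=\log t$ we have $\ell_{k-2}(\log s)=\log_2t\cdots\log_kt$. Lemma \ref{energy} completes the proof.
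\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_deg}]
By Lemma \ref{energy} it is enough to estimate $I(s)$ for large $s$. Let $d(\omega)$ be the distance from $\omega$ to the zero set of $a$. Then $c\,d^{2\nu}\le a\le Cd^2$. Hence, for $b>0$,
\begin{equation}\label{angular}
\int_{\Sph}\frac{b^2}{1+ab^2s}\,d\omega\le Cb^{2-1/\nu}s^{-1/(2\nu)}.
\end{equation}

If $\nu\ge2$, take $b=C\eps/\jb\sigma$ and integrate in $\sigma$. The upper bound follows.

Let $\nu=1$. By (\ref{angular}), the range $\sigma\le e^{j_0}$ contributes at most $Cs^{-1/2}$ to $I(s)$. For larger $\sigma$ put $j=\log\sigma$ and consider two regions.

Where $d(\omega)\le1/j$, we have $a(\omega+\theta)\le Cj^{-2}$ for $|\theta|\le1/j$. Then (\ref{tail_local}), (\ref{slow}) and Lemma \ref{initial} give $|W_0|\le C\eps\sigma^{-1}(\log\sigma)^{-3/2}$. This bound is integrable in $\sigma$. By (\ref{angular}), the region contributes at most $Cs^{-1/2}$.

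Where $d(\omega)>1/j$, we have both $W^2\le C/(d^2s)$ and $|W|\le C/\sigma$; the latter improves to $|W|\le C/(\sigma\log\sigma)$ by Lemma \ref{initial}. Splitting at $\sigma_1=\sqrt s/\log s$, we bound the contribution of this region by
$$C\int_{e^{j_0}}^{\sigma_1}\frac{\log\sigma}s\,d\sigma+C\int_{\sigma_1}^\infty\frac{d\sigma}{\sigma^2\log^2\sigma}\le Cs^{-1/2}.$$

For the lower bound, let $\omega_*$ be a radiating zero of order $2\nu$. By Propositions \ref{radiation} and \ref{limit}, for small $\eps$ we have $|W_0|\ge c\eps$ on the product of a fixed interval and a fixed arc around $\omega_*$. On the smaller arc $|\omega-\omega_*|\le s^{-1/(2\nu)}$ we have $as\le C$, so $W^2\ge c\eps^2$ there. Hence $I(s)\ge c\eps^2s^{-1/(2\nu)}$.
\end{proof}

\subsection{Optimality}

We shall prove that $W_0$ is not integrable. Fix $\phi\in C^1(\Sph)$ supported in the set where $a>0$. It will be chosen in Step 3, independently of $\eps$, and the constants may depend on it. Define
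$$A(j)=\iint_{\sigma<e^j}W_0\,\phi,\qquad M(s)=\iint\big(W_0-W(s)\big)\phi .$$
Thus $A(j)$ is the signed mass of the profile within distance $e^j$ of the front, and $M(s)$ is the signed mass absorbed up to slow time $s$. The second integral converges by (\ref{W0}) and (\ref{elem}), and
\begin{equation}\label{Mprime}
M(0)=0,\qquad M'(s)=\tfrac12m_\phi(s),\qquad m_\phi(s):=\int_{\Sph}m(s,\omega)\phi(\omega)\,d\omega .
\end{equation}

{\bf Step 1: Absorbed mass reappears in the tail.}

\begin{lemma}[Balance law]\label{balance}
For $j\ge j_0$, $|A(j)-M(j)|\le C\eps/j$.
\end{lemma}

\begin{proof}
Take $r=\Sigma^2$, $\xi=\Sigma$ and $t=r+\Sigma$ in Lemma \ref{memory}. We integrate both terms there against $\phi$.

For the first term, write $u(t,r\omega)=-\int_r^{t+R}\pa_ru(t,r'\omega)\,dr'$ and use (\ref{asym}). Since $r/t=1+O(\Sigma^{-1})$ and $\log t=2j+O(\Sigma^{-1})$, we get
$$r^{1/2}u(t,r\omega)=-\int_{-R}^\Sigma W(2j,\sigma,\omega)\,d\sigma+O(\eps\Sigma^{8\kappa-1}).$$
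Also $\iint_{\sigma>\Sigma}|W_0-W(2j)|\le C\eps^3j\Sigma^{3\kappa-2}$. Therefore
\begin{equation}\label{lhs}
\int_{\Sph}r^{1/2}u(t,r\omega)\phi(\omega)\,d\omega=M(2j)-A(j)+O(\eps\Sigma^{-1/2}).
\end{equation}

The second term gives
$$J:=\int_{\Sph}K[m]\phi\,d\omega=\frac12\int_{-\pi}^\pi D^{-1/2}\int_{\Sph}\widetilde m(s_*,\omega)\phi(\omega-\theta)\,d\omega\,d\theta .$$
By (\ref{mtilde}) and Lemma \ref{initial}, $|\widetilde m(s_*,\omega)|\le C\eps/j$. Since $|\theta|D^{-1/2}\le C$, we may replace $\phi(\omega-\theta)$ by $\phi(\omega)$ with an error $O(\eps/j)$. The integrand is then even in $\theta$.

Let $\theta_0=e^{-j/2}$, so that $D=2\theta_0^2+4\sin^2(\theta/2)$. The integral of $D^{-1/2}$ over $[0,\theta_0]\cup[1,\pi]$ is bounded. On $[\theta_0,1]$ we have
$$|D^{-1/2}-\theta^{-1}|\le C(\theta_0^2\theta^{-3}+\theta),$$
and the right side also has a bounded integral. Hence
$$J=\int_{\theta_0}^1\widetilde m_\phi(s_*)\,\frac{d\theta}\theta+O(\eps/j).$$

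On $[\theta_0,1]$ we have $s_*=j-2\log\theta+O(1)$. By (\ref{slow}) and Lemma \ref{initial}, $|m_\phi'(s)|\le C\eps/j^2$ for $s\ge j/2$. So for $z\ge2e^{-j/2}$,
$$|m_\phi(s_*+\log z)-m_\phi(j-2\log\theta)|\le C\eps j^{-2}(1+|\log z|).$$
The smaller values of $z$ contribute $O(\eps^3e^{-j/4})$ to the average. Thus
$$|\widetilde m_\phi(s_*)-m_\phi(j-2\log\theta)|\le C\eps/j^2.$$
Since $\int_{\theta_0}^1d\theta/\theta=j/2$, the substitution $s=j-2\log\theta$ and (\ref{Mprime}) give
\begin{equation}\label{rhs}
J=\frac12\int_j^{2j}m_\phi(s)\,ds+O(\eps/j)=M(2j)-M(j)+O(\eps/j).
\end{equation}
By Lemma \ref{memory}, the left sides of (\ref{lhs}) and (\ref{rhs}) differ by $O(\eps\Sigma^{-1/3})$. The term $M(2j)$ cancels, and the lemma follows.
\end{proof}

{\bf Step 2: The tail is absorbed again.} Put $\Phi(j)=(je^j/\eps)^2$, and let $\Phi^k$ be the $k$-th iterate of $\Phi$.

\begin{lemma}\label{return}
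For $j\ge j_0$ and all $k\ge1$, $|M(\Phi^k(j))-M(j)|\le C\eps/j$, with $C$ independent of $k$.
\end{lemma}

\begin{proof}
By definition,
$$M(s)-A(j)=-\iint_{\sigma<e^j}W(s)\,\phi+\iint_{\sigma>e^j}\big(W_0-W(s)\big)\phi .$$
On the support of $\phi$ we have $a\ge c$, so $|W(s)|\le Cs^{-1/2}$. For $\sigma>e^j$, estimate (\ref{elem}) and Lemma \ref{initial} give $|W_0-W(s)|\le Cs\,(\eps/(j\sigma))^3$. Hence
$$|M(s)-A(j)|\le Ce^js^{-1/2}+Cs\,\eps^3j^{-3}e^{-2j}.$$
For $s=\Phi(j)$ both terms equal $C\eps/j$. Together with Lemma \ref{balance}, this gives
$$|M(\Phi(j))-M(j)|\le C\eps/j.$$
Apply this at $j,\Phi(j),\Phi^2(j),\dots$ and sum. Since $\Phi(j)\ge2j$, the errors add up to at most $2C\eps/j$.
\end{proof}

{\bf Step 3: The absorbed mass does not converge.} Every value of $M$ is thus repeated, up to a small error, at arbitrarily late times. It remains to exhibit two different values.

\begin{lemma}\label{nonint}
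If $\eps_0$ is small enough, then $\iint|W_0|=\infty$.
\end{lemma}

\begin{proof}
Let $w$ be the profile of the free wave $v$, defined in the Appendix. For $\tau\ge1$ put
$$L(\tau,\omega)=\int_\R\Big(w-\frac w{\sqrt{1+a\tau w^2}}\Big)d\sigma.$$
Choose a radiating direction $\omega_*$ with $a(\omega_*)>0$. By Proposition \ref{radiation}, $\int w\,d\sigma=0$. So at $\omega_*$,
$$\sqrt{a\tau}\,L=-\int_{-R}^\infty\frac w{\sqrt{w^2+1/(a\tau)}}\,d\sigma .$$
By the same proposition, $w(\cdot,\omega_*)$ has a fixed strict sign on a half-line $(\sigma_1,\infty)$. The integral over this half-line tends to $\pm\infty$ as $\tau\to\infty$, by monotone convergence. The integral over $[-R,\sigma_1]$ is at most $\sigma_1+R$ in absolute value.

We can therefore fix $\tau\ge1$ with $L(\tau,\omega_*)\ne0$. Since $L$ is continuous in $\omega$, we can fix $\phi$, supported near $\omega_*$, with $\int L(\tau,\omega)\phi(\omega)\,d\omega=1$.

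Now put $w_\eps=W_0/\eps$. Then
$$\eps^{-1}M(\tau/\eps^2)=\iint\Big(w_\eps-\frac{w_\eps}{\sqrt{1+a\tau w_\eps^2}}\Big)\phi .$$
The integrand is bounded by $C\jb\sigma^{3\kappa-3}$, and $w_\eps\to w$ by Proposition \ref{limit}. So the right side tends to $1$ as $\eps\to0$. On the other hand, (\ref{slow}) and (\ref{Mprime}) give $|M(1/\eps)|\le C\eps^2$.

Apply Lemma \ref{return} with $j=\tau/\eps^2$ and with $j=1/\eps$. For all small $\eps$ and all $k$ we obtain
$$M(\Phi^k(\tau/\eps^2))\ge\frac\eps2,\qquad M(\Phi^k(1/\eps))\le\frac\eps4 .$$
Thus $M(s)$ has no limit as $s\to\infty$. If $W_0$ were integrable, dominated convergence would give $M(s)\to\iint W_0\phi$, because $W(s)\to0$ where $a>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_opt}]
We may assume that $|W_0|\le1/2$. Where $W_0\ne0$, we have $W^2\ge cW_0^2$ for $W_0^{-2}\le s\le2W_0^{-2}$. Hence
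$$\int_2^\infty W(s)^2\frac{ds}{\sqrt s}\ge c|W_0|.$$
By Tonelli's theorem and Lemma \ref{nonint}, $\int_2^\infty I(s)s^{-1/2}ds=\infty$. The substitution $s=\log t$ and Lemma \ref{energy} give (\ref{diverge}).

If the upper limit in the theorem were finite, the integrand in (\ref{diverge}) would be bounded for large $t$ by a multiple of
$$\frac1{t\,\log t\,\log_2t\cdots\log_{k-1}t\,(\log_kt)^{1+\delta}},$$
which is integrable at infinity. This contradicts (\ref{diverge}).
\end{proof}

\section{Appendix}

With $\psi$ as in (\ref{psi}), the Friedlander radiation field of $v$ is
$$V(\sigma,\omega)=\frac1{2\sqrt2\,\pi}\int_{\sigma+p>0}(\sigma+p)^{-1/2}\psi(p,\omega)\,dp .$$
It is smooth and vanishes for $\sigma\le-R$. Put $w=-\pa_\sigma V$. It is classical \cite[Section 6.2]{Hor} that
\begin{equation}\label{free}
-t^{1/2}v_t(t,(t-\sigma)\omega)\to w(\sigma,\omega)\qquad\text{locally uniformly as }t\to\infty .
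\end{equation}

\begin{proposition}[Tail of a free wave]\label{radiation}
We have $|w|\le C\jb\sigma^{-3/2}$ and $\int_\R w(\sigma,\omega)\,d\sigma=0$. If $\omega$ is radiating, then $w(\sigma,\omega)$ has a fixed strict sign for large $\sigma$. All but finitely many directions are radiating.
\end{proposition}

\begin{proof}
The function $\psi$ is supported in $|p|\le R$. Hence $V\to0$ as $\sigma\to\infty$, which gives $\int w\,d\sigma=0$. For $\sigma>R$,
\begin{align*}
4\sqrt2\,\pi\,w(\sigma,\omega)&=\int(\sigma+p)^{-3/2}\psi(p,\omega)\,dp\\
&=\sum_{k\ge0}\binom{-3/2}k\sigma^{-3/2-k}\int p^k\psi(p,\omega)\,dp .
\end{align*}
This gives the bound on $w$. None of the binomial coefficients is zero. If $\omega$ is radiating, some moment of $\psi(\cdot,\omega)$ is nonzero, by the Weierstrass approximation theorem. The first nonzero moment fixes the sign of $w$ for large $\sigma$.

The Fourier transform of $\psi(\cdot,\omega)$ at $\zeta$ is $\hat g(\zeta\omega)-i\zeta\hat f(\zeta\omega)$, which is real analytic in $\omega$. If infinitely many directions were not radiating, it would vanish for all $(\zeta,\omega)$. Replacing $(\zeta,\omega)$ by $(-\zeta,-\omega)$, we would also get $\hat g(\zeta\omega)+i\zeta\hat f(\zeta\omega)=0$. Then $f=g=0$, contrary to Assumption \ref{ass}.
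\end{proof}

\begin{proposition}[Small amplitude limit]\label{limit}
As $\eps\to0$, $W_0/\eps\to w$ locally uniformly on $\R\times\Sph$.
\end{proposition}

\begin{proof}
By (\ref{apriori}) and (\ref{second}), $F(\pa u)$ and its first derivatives are $O(\eps^3)$. Differentiating Duhamel's formula in time gives $|u_t-\eps v_t|\le C(t)\eps^3$ at each fixed time $t$. Let $(\sigma,\omega)$ lie in a compact set and let $t$ be large. By (\ref{asym}) and (\ref{elem}),
$$|\eps^{-1}W_0-w|\le C(t)\eps^2+Ct^{4\kappa-1}+\big|t^{1/2}v_t(t,(t-\sigma)\omega)+w\big| .$$
Let $\eps\to0$, then let $t\to\infty$ and use (\ref{free}).
\end{proof}

\end{document}
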